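# A short proof of the Turán bound for the running time of bootstrap percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Nie, Piga and Schülke proved that, for every $k$-graph $F$ and every edge $e$ of $F$, the $F$-bootstrap process on $n$ vertices stops within $(\pi(F-e)+o(1))\binom nk$ steps. We give a proof of about a dozen lines, directly from the definitions. It needs no supersaturation, no count of copies of $F-e$ and no case analysis, and it gives an explicit error term. We also give an independent argument showing that the running time is at most the extremal number of the $4$-fold blow-up of $F-e$.

## 1. Introduction

Let $k\ge2$, let $F$ be a $k$-uniform hypergraph (a *$k$-graph*), and let $V$ be a set of $n$ vertices. We identify $k$-graphs on $V$ with their edge sets. An *$F$-process* is a sequence $H_0\subseteq H_1\subseteq\cdots$ of $k$-graphs on $V$ in which $H_{j+1}$ is obtained from $H_j$ by adding every $k$-set whose addition to $H_j$ creates a new copy of $F$. Its *running time* is the least $j$ with $H_j=H_{j+1}$. Bollobás asked for the maximum running time $M_F(n)$ over all choices of $H_0$; see [2] and the survey [6].

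As usual, $\operatorname{ex}(n,J)$ is the largest number of edges in an $n$-vertex $k$-graph with no copy of $J$, and
$$\pi(J)=\lim_{n\to\infty}\operatorname{ex}(n,J)\Big/\binom nk$$
is the Turán density of $J$. The limit exists by [7]. We write $F-e$ for $F$ with the edge $e$ deleted and all vertices kept.

### Previous results

Balogh, Kronenberg, Pokrovskiy and Szabó [1] showed that $M_{K_r}(n)=\Omega(n^2)$ for $r\ge6$, so the trivial bound $M_F(n)\le\binom nk$ can have the right order. Fabian, Morris and Szabó [5, Proposition 1.6] proved that $M_F(n)\le2\operatorname{ex}(n,F)$ for graphs $F$ with at least two edges. The first bound that improves the trivial leading constant for every $F$ is the following.

**Theorem 1** (Liu, Nie, Piga and Schülke [9, Theorem 1.3]). *For every $k\ge2$, every $k$-graph $F$ and every edge $e$ of $F$,*
$$M_F(n)\le\big(\pi(F-e)+o(1)\big)\binom nk .$$

To our knowledge, the proof in [9] is the only earlier one. It selects one edge from each step of the process and applies the Erdős–Simonovits supersaturation theorem [4] to find many copies of $F-e$ among the selected edges. It then divides these copies into four types, by comparing the arrival time of the missing edge with those of the last two edges of the copy. Two separate counting arguments bound the numbers of copies of these types and give a contradiction.

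### What is new

If $F$ has only one edge, then $M_F(n)\le1$ and Theorem 1 is trivial. From now on, $F$ has at least two edges and $e$ is any one of them.

Our main contribution is a short, self-contained proof of the following finite inequality.

**Theorem 2.** *For all integers $m,n$ with $k\le m<n$,*
$$\frac{M_F(n)}{\binom nk}\le\frac{\operatorname{ex}(m,F-e)}{\binom mk}+\frac{3m}{n}.$$

**Theorem 1 follows by taking $m=\lfloor\sqrt n\rfloor$.** The first term on the right then tends to $\pi(F-e)$, and the second tends to $0$.

The proof, in Section 2, quotes no other result. In place of counting copies of $F-e$, it applies a single deletion rule that destroys all of them inside a random set of $m$ vertices.

Section 3 gives a second route to Theorem 1 for readers willing to quote a textbook fact about blow-ups. It rests on the new inequality $M_F(n)\le\operatorname{ex}(n,B)$, where $B$ is the $4$-fold blow-up of $F-e$.

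We borrow three ideas. Selecting one edge per step and looking at the latest edge of a copy comes from [5] and [9]. The fact that two edges arriving at nearly the same time cover at least $k+1$ vertices also drives the counting in [9]. Averaging over $m$-sets goes back to Katona, Nemetz and Simonovits [7].

## 2. The proof

Fix an $F$-process on $V$ with running time $\tau=M_F(n)$. By definition, it has the following property.

> **(R)** If all edges of a copy of $F$ other than the edge $f$ lie in $H_j$, then $f\in H_{j+1}$.

For $1\le i\le\tau$ choose an edge $x_i\in H_i\setminus H_{i-1}$, and put $G=\{x_1,\dots,x_\tau\}$. The *latest* edge of a subgraph of $G$ is the one with the largest index.

**Proof of Theorem 2.** For a $k$-set $f\subseteq V$, let $t(f)$ be the least $j$ with $f\in H_j$, or $\infty$ if there is none. Call $f$ a *partner* of $x_i$ if
$$f\ne x_i\qquad\text{and}\qquad|t(f)-i|\le1 .$$
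Let $S$ be a uniformly random $m$-subset of $V$. Obtain $G_S$ from the induced subgraph $G[S]$ by deleting every edge that has a partner contained in $S$.

*The $k$-graph $G_S$ contains no copy of $F-e$.* Suppose that $D$ is such a copy, with latest edge $x_i$. Let $g\subseteq S$ be a $k$-set that completes $D$ to a copy $D+g$ of $F$. Since $D\subseteq H_i$, property (R) gives $D+g\subseteq H_{i+1}$. As $x_i$ was not deleted, no edge of $D+g$ is a partner of $x_i$. So every edge $f\neq x_i$ of $D+g$ has $t(f)\le i-2$. Now (R) gives $x_i\in H_{i-1}$, a contradiction.

*Few edges are deleted.* A given $k$-set lies in $S$ with probability $p=\binom mk/\binom nk$. Two distinct $k$-sets cover at least $k+1$ vertices, so both lie in $S$ with probability at most $p\,\frac{m-k}{n-k}\le p\,\frac mn$. Each of the $\binom nk$ $k$-sets is a partner of at most three edges $x_i$. Hence
$$\operatorname{ex}(m,F-e)\ \ge\ \mathbb E\,|G_S|\ \ge\ \tau p-3\binom nk\,p\,\frac mn .$$
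Dividing by $\binom mk=p\binom nk$ proves the theorem. $\square$

This completes the proof of Theorem 1.

## 3. A second proof: a forbidden blow-up

The *$s$-fold blow-up* $J(s)$ of a $k$-graph $J$ is obtained by replacing each vertex by a class of $s$ vertices, and each edge by all $s^k$ sets that have one vertex in each of the corresponding $k$ classes.

**Theorem 3.** *Let $B=(F-e)(4)$. Then $M_F(n)\le\operatorname{ex}(n,B)$ for every $n$.*

The idea is that if any three edges are removed from $B$, the process restores them within two steps. So the edges of $B$ cannot all arrive at different times.

**Proof.** Let $G$ be as in Section 2. Since $|G|=M_F(n)$, it suffices to show that $G$ contains no copy of $B$. Suppose that $B\subseteq G$, and let $x_i$ be the latest edge of $B$. Note that $i\ge4^k>3$.

Call an edge of $B$ *late* if it is not in $H_{i-3}$. The late edges are among $x_{i-2},x_{i-1},x_i$, and each of them meets each class at most once. So in each class we can fix a *spare* vertex that lies in no late edge.

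A *transversal* is a set consisting of one vertex from each class. Extend $x_i$ to a transversal $T$ by adding spare vertices. Let $g$ consist of the $k$ vertices of $T$ in the classes corresponding to $e$, and extend $g$ to a transversal $T'$ by adding spare vertices. Then $g$ is not an edge of $B$, and both $B[T]+g$ and $B[T']+g$ are copies of $F$.

Late edges avoid spare vertices. So $x_i$ is the only late edge inside $T$, and a late edge inside $T'$ would have to equal $g$, which is impossible. Thus $B[T']\subseteq H_{i-3}$, and (R) gives $g\in H_{i-2}$. Now all edges of $B[T]+g$ other than $x_i$ lie in $H_{i-2}$. So (R) gives $x_i\in H_{i-1}$, a contradiction. $\square$

Theorem 1 follows from Theorem 3 and the classical fact that $\pi(J(s))=\pi(J)$ for every $k$-graph $J$ and every $s\ge1$ [8, Theorem 2.2]. That fact is usually derived from supersaturation, so this route, unlike the one in Section 2, relies on an outside result.

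## 4. Two refinements

The proofs give more than Theorem 1 at no extra cost.

**All choices of $e$ at once.** The $k$-graph $G_S$ in Section 2 does not depend on $e$. It therefore contains no member of the family $\mathcal F=\{F-e:e\in E(F)\}$. So Theorem 2 holds with $\operatorname{ex}(m,\mathcal F)$, the extremal number for forbidding all members of $\mathcal F$ simultaneously. In particular,
$$M_F(n)\le\big(\pi(\mathcal F)+o(1)\big)\binom nk .$$

**A power saving.** Suppose that $F-e$ is $k$-partite. Then $B$ is contained in the complete $k$-partite $k$-graph with all parts of size $\ell=4|V(F)|$. Erdős [3] proved that this $k$-graph has extremal number $O(n^{k-1/\ell^{k-1}})$. Theorem 3 therefore gives
$$M_F(n)=O\big(n^{k-1/\ell^{k-1}}\big),$$
whereas Theorem 1 gives only $o(n^k)$. For graphs, a power saving was known for bipartite $F$ [5, Corollary 1.7]. The bound above covers every graph that becomes bipartite when one edge is deleted.
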